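\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{future}{Future directions}
\newtheorem*{conventions}{Conventions}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

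\begin{document}

\title{Mukai's conjecture and torus-equivariant projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M25; 13D02, 14C20, 14J60}

\begin{abstract}
  We study adjoint embeddings of the projectivization of a torus-equivariant
  vector bundle, for polarizations that need not be globally generated.  We
  prove Mukai's conjecture on projective normality, with an optimal bound, when
  the base is a flag variety with no factor of type $G_2$ or a toric variety
  whose invariant curves have normal degrees at most two.  Over any smooth
  projective toric variety and for any fixed $p$, we prove the conjecture for
  property $N_p$ in all sufficiently large ranks.  Over products of
  Grassmannians, we prove it for all $p$ and all ranks.
\end{abstract}

\maketitle

\section{Overview of Results}

\noindent
Mukai's conjecture asks for the equations of a variety to be controlled by its
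dimension and an arbitrary ample line bundle.  For a smooth projective variety
$Y$ of dimension $d$ and an ample line bundle $L$, it predicts that $K_Y+mL$
satisfies property $N_p$ whenever $m\geq d+2+p$; see \cite{EL}.  Property $N_0$
says that the line bundle defines a projectively normal embedding, $N_1$ adds
that the ideal is generated by quadrics, and $N_p$ asks for the minimal free
resolution to stay linear for $p$ steps.  Ein and Lazarsfeld~\cite{EL} prove
the conjecture when $L$ is very ample, and Bangere and Lacini~\cite{BL} prove
it when $L$ is globally generated.  These theorems cover smooth toric varieties
and flag varieties; see also \cite{HSS}.  They do not cover equivariant
projective bundles over such varieties, because Di~Rocco, Jabbusch, and
Smith~\cite{DJS} construct an ample toric vector bundle on $\PP^2$ that is not
globally generated.  Fujita's freeness conjecture, established in complexity
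one in \cite{AI} and in general in the preprint \cite{OAI}, supplies sections
of $K_Y+mL$ but does not control their products.  This paper determines these
products, and the syzygies among them, for a large class of equivariant
projective bundles.

To state the results, let an algebraic torus $T$ act on a smooth projective
variety $X$ of dimension $n\geq 1$ with finitely many fixed points and finitely
many one-dimensional orbits.  We call $X$ a \define{GKM variety}; smooth
projective toric varieties and flag varieties are the basic examples.  The
closure $C$ of a one-dimensional orbit is an \define{invariant curve}, and it
is isomorphic to $\PP^1$.  Let $b_C$ be the largest degree of a line subbundle
of the restricted tangent bundle $\cT_X|_C$, and set
\[
  b(X):=\max\{\,b_C : \text{$C$ is an invariant curve in $X$}\,\}\,.
\]
The tangent bundle of $C$ shows that $b_C\geq 2$.  Fix a $T$-equivariant vector
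bundle $\cE$ of rank $r\geq 1$ on $X$ and write $Y:=\PP(\cE)$, so that
$d=n+r-1$.

\begin{theorem}
  \label{thm:normal}
  Let $L$ be an ample line bundle and $N$ a nef line bundle on $Y$.  If
  \[
    m\geq\max(n+2,\,r+1)\qquad\text{and}\qquad m>\tfrac{1}{2}\,n\,b(X)\,,
  \]
  then $K_Y+mL+N$ is very ample and defines a projectively normal embedding.
\end{theorem}

\noindent
When $b(X)=2$, the second inequality follows from the first, and
Example~\ref{exa:sharp} shows that the first is optimal.  The equality $b(X)=2$
holds for every smooth $T$-stable subvariety of a flag variety with no factor
of type $G_2$, and for every toric variety whose invariant curves have normal
degrees at most two; see Examples~\ref{exa:flag} and~\ref{exa:toric}.  In
particular, the case $r=1$ applies to every ample line bundle on a regular
semisimple Hessenberg variety of classical type, whether or not it comes from
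the ambient flag variety.

Our second result treats the higher syzygies.  Its two hypotheses are not
comparable; see Example~\ref{exa:compare}.

\begin{theorem}
  \label{thm:syzygies}
  Let $L$ be an ample line bundle and $N$ a nef line bundle on $Y$, let
  $p\geq 1$, and let $m\geq r+p$.  The line bundle $K_Y+mL+N$ satisfies
  property $N_p$ in each of the following cases:
  \begin{enumerate}
  \item[(i)] $m>\frac{1}{2}\,n\,b(X)\,(p+1)$;
  \item[(ii)] $m>\delta(n+p)$, where $X$ has a very ample line bundle whose
    section ring is Koszul and whose degree on every invariant curve is at most
    $\delta$.
  \end{enumerate}
\end{theorem}

In both theorems, the base and the fibre impose separate conditions on $m$,
whereas Mukai's bound adds their dimensions.  This gives the following cases of
the conjecture.

\begin{corollary}
  \label{cor:mukai}
  For every ample line bundle $L$ on $Y$ and every $m\geq d+2+p$, the line
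  bundle $K_Y+mL$ satisfies property $N_p$ in each of the following cases:
  \begin{enumerate}
  \item[(a)] $p=0$ and $b(X)=2$;
  \item[(b)] $p\geq 0$ and $X$ is a product of Grassmannians, for instance a
    product of projective spaces, with its standard torus action;
  \item[(c)] $p\geq 0$ and $r>\frac{1}{2}\,n\,b(X)\,(p+1)-(n+p+1)$.
  \end{enumerate}
\end{corollary}

Deriving normality and syzygies from vanishing theorems along diagonals is an
established method; see \cite{BEL}, \cite{Inamdar}, \cite{HT}, and \cite{LPP}.
The required positivity usually comes from sections of the polarization or from
a group law.  Here it comes from the torus action.  Hering, Musta\c{t}\u{a},
and Payne~\cite{HMP} test the positivity of toric vector bundles, and compute
their Seshadri constants at fixed points, on invariant curves.  We run the same
test on the blowup of $X\times X$ along its diagonal, where each invariant
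curve imposes one of two elementary inequalities; see
Proposition~\ref{pro:diagonal}.  The diagonal in the fibre direction needs no
positivity at all, because representations of $\GL_r$ are completely reducible.

\begin{future}
  We do not settle the conjecture for all projectivized toric vector bundles.
  For a fixed base and a fixed $p$, Corollary~\ref{cor:mukai} may leave
  finitely many ranks undecided, and we do not know whether the term involving
  $b(X)$ can be removed from Theorem~\ref{thm:normal}.  It would also be
  interesting to know whether the equality $b(X)=2$ alone gives a bound of
  slope one in $p$.
\end{future}

\begin{conventions}
  We work over $\CC$, varieties are irreducible, and we often write line
  bundles additively.  The projection $\pi\colon Y=\PP(\cE)\to X$ parametrizes
  quotients of rank one, and $\xi:=\cO_{\PP(\cE)}(1)$.  A line bundle on $Y$
  has \emph{fibre degree at least $c$} if it equals $a\xi+\pi^*D$ for some
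  $a\geq c$ and some line bundle $D$ on $X$; this condition is vacuous when
  $r=1$.  Ample line bundles have fibre degree at least $1$, nef line bundles
  have fibre degree at least $0$, and $K_Y=-r\xi+\pi^*(K_X+\det\cE)$.  We refer
  to \cite{PAG} for Castelnuovo--Mumford regularity and for the
  Kawamata--Viehweg theorem: on a smooth projective variety, $K+P$ has no
  higher cohomology when the line bundle $P$ is nef and big.
\end{conventions}

\section{Background on Invariant Curves}

\noindent
This section records the facts about invariant curves that we need and computes
$b(X)$ in the principal examples.  The first lemma is well known; compare with
\cite{FMSS} and \cite{HMP}.

\begin{lemma}
  \label{lem:test}
  A $\QQ$-Cartier divisor on a projective $T$-variety is nef if it has
  nonnegative degree on every $T$-stable irreducible curve.
\end{lemma}

\begin{proof}
  Given an irreducible curve, the closure of its $T$-orbit in the Chow variety
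  contains a fixed point, by the Borel fixed-point theorem.  The curve is
  therefore numerically equivalent to an effective $T$-stable cycle.  Since $T$
  is connected, each component of this cycle is $T$-stable.
\end{proof}

The torus acts on a $T$-stable irreducible curve either trivially or with a
dense orbit, so some subtorus of codimension at most one fixes the curve
pointwise.  The GKM condition determines the fixed loci of these subtori in
$X$.

\begin{lemma}
  \label{lem:fixed}
  If $S\subseteq T$ is a subtorus of codimension at most one, then each
  connected component of $X^S$ is a point or an invariant curve.  Every
  invariant curve is isomorphic to $\PP^1$.
\end{lemma}

\begin{proof}
  The fixed locus of a torus in a smooth variety is smooth.  All of the
  $T$-orbits in $X^S$ have dimension at most one, so there are only finitely
  many.  Hence, a component of positive dimension is a smooth projective curve
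  with a dense $T$-orbit, and is therefore isomorphic to $\PP^1$.  Every
  invariant curve lies in such a fixed locus.
\end{proof}

For a nef $\QQ$-divisor $A$ on $Y$ and an invariant curve $C\subseteq X$, we
define the \define{slope of $A$ over $C$} to be
\[
  \mu_C(A):=\inf_{\Gamma}\frac{A\cdot\Gamma}{\deg(\Gamma\to C)}\,,
\]
where $\Gamma$ runs through the irreducible curves in $Y$ with $\pi(\Gamma)=C$.
The slope is nonnegative, homogeneous, and superadditive in $A$.

\begin{lemma}
  \label{lem:slope}
  \mbox{}
  \begin{enumerate}
  \item[(i)] Every ample line bundle $L$ on $Y$ satisfies $\mu_C(L)\geq 1$ for
    all invariant curves $C$.
  \item[(ii)] Let $A$ be a nef $\QQ$-divisor on $Y$ and let $D$ be a
    $\QQ$-divisor on $X$.  If $\mu_C(A)\geq D\cdot C$ for all invariant curves
    $C$, then $A-\pi^*D$ is nef.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $L=k\xi+\pi^*D$ with $k\geq 1$, and write
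  $\cE|_C\cong\bigoplus_{j=1}^r\cO_{\PP^1}(a_j)$ with $a_1$ minimal.  If $f$ is
  the class of a fibre of $\pi^{-1}(C)\to C$, then the restriction of $L$ to
  $\pi^{-1}(C)$ is
  \[
    k(\xi-a_1f)+(ka_1+D\cdot C)\,f\,.
  \]
  The class $\xi-a_1f$ is globally generated.  The integer $ka_1+D\cdot C$ is
  the degree of $L$ on the section defined by the quotient $\cO_{\PP^1}(a_1)$,
  so it is at least $1$.  This proves~(i).  A $T$-stable irreducible curve in
  $Y$ maps onto a point or onto an invariant curve, so (ii) follows from
  Lemma~\ref{lem:test}.
\end{proof}

To bound $b_C$, observe that a line subbundle of a bundle filtered by line
bundles maps nontrivially to one of the graded pieces.  Its degree is therefore
at most the largest degree of a graded piece.

\begin{example}
  \label{exa:flag}
  Let $G$ be a semisimple group with no factor of type $G_2$, and let $T$ be a
  maximal torus.  A flag variety $G/P$ is a GKM variety, and each invariant
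  curve $C$ is the orbit of a fixed point under the copy of $\SL_2$ attached to
  a root $\alpha$.  The $\SL_2$-homogeneous bundle $\cT_{G/P}|_C$ has a
  filtration by line bundles whose degrees are Cartan integers
  $\langle\gamma,\alpha^\vee\rangle$, and these are at most $2$.  Every smooth
  closed $T$-stable subvariety $X\subseteq G/P$ of positive dimension is again
  GKM, and $\cT_X$ is a subbundle of $\cT_{G/P}|_X$, so $b(X)=2$.  This class
  contains the smooth Schubert varieties and the components of the regular
  semisimple Hessenberg varieties of \cite{DPS}. \hfill $\Diamond$
\end{example}

\begin{example}
  \label{exa:toric}
  On a smooth projective toric variety, an invariant curve $C$ is the
  transverse intersection of invariant divisors $D_1,\dotsc,D_{n-1}$, and its
  \emph{normal degrees} are the integers $D_j\cdot C$.  If all normal degrees
  are at most $2$, then $b(X)=2$.  When $n\geq 2$, blowing up all of the fixed
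  points lowers each normal degree by $2$, and the new invariant curves have
  normal degrees $\pm1$.  Thus, every smooth projective toric variety has an
  iterated toric blowup $X$ with $b(X)=2$. \hfill $\Diamond$
\end{example}

\section{Positivity Along the Diagonal}

\noindent
In this section, we turn lower bounds on slopes into nef divisors on blowups.
Let $W$ be the blowup of $X\times X$ along the diagonal $\Delta_X$, let
$F\subset W$ be the exceptional divisor, and let $q_1,q_2\colon W\to X$ be the
two projections.  When $n=1$, we have $W=X\times X$ and $F=\Delta_X$.  The
diagonal action of $T$ lifts to $W$.  The next statement is formulated for an
arbitrary variety over $W$, because we apply it to several fibre products.

\begin{proposition}
  \label{pro:diagonal}
  Let $Z$ be a projective $T$-variety with equivariant morphisms
  $g\colon Z\to W$ and $h_1,h_2\colon Z\to Y$ such that
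  $\pi\circ h_i=q_i\circ g$.  Let $t\geq 0$ be rational, and let $A_1$ and
  $A_2$ be nef $\QQ$-divisors on $Y$ such that
  $\mu_C(A_i)\geq\frac{1}{2}\,t\,b_C$ for $i=1,2$ and all invariant curves $C$.
  Then the $\QQ$-divisor $h_1^*A_1+h_2^*A_2-t\,g^*F$ is nef.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:test}, it is enough to compute the degree on the
  normalization $\Gamma$ of a $T$-stable irreducible curve in $Z$.  Let
  $f_i\colon\Gamma\to X$ be the map induced by $q_i\circ g$, and let $e_i$ be
  its degree onto its image, with $e_i=0$ when $f_i$ is constant.  Choose a
  subtorus $S$ of codimension at most one that acts trivially on $\Gamma$.
  Each $f_i$ maps into a connected component $C_i$ of $X^S$, and
  Lemma~\ref{lem:fixed} shows that $C_i$ is a point or an invariant curve.

  If $C_1\neq C_2$, then these components are disjoint, so $g^*F\cdot\Gamma=0$.
  If $C_1=C_2$ is a point, then $\Gamma$ maps into a fibre of $F\to\Delta_X$,
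  so $g^*F\cdot\Gamma\leq 0$.  In both cases, the nefness of $A_1$ and $A_2$
  gives the assertion.  We may therefore assume that $C_1=C_2=C$ is an
  invariant curve.  The definition of the slope gives
  \[
    (h_1^*A_1+h_2^*A_2)\cdot\Gamma\geq\tfrac{1}{2}\,t\,b_C\,(e_1+e_2)\,,
  \]
  and it remains to prove that
  \begin{equation}
    \label{eq:contact}
    \tag{$\ast$}
    g^*F\cdot\Gamma\leq\tfrac{1}{2}\,b_C\,(e_1+e_2)\,.
  \end{equation}

  Suppose that $f_1\neq f_2$.  The pullback of $F$ to $\Gamma$ is then the
  scheme-theoretic preimage of $\Delta_X$ under $(f_1,f_2)$.  This map factors
  through $C\times C\cong\PP^1\times\PP^1$, which meets $\Delta_X$
  scheme-theoretically in the diagonal of $C$, a divisor of type $(1,1)$.
  Hence, we have $g^*F\cdot\Gamma=e_1+e_2$, and \eqref{eq:contact} holds
  because $b_C\geq 2$.

  Suppose that $f_1=f_2$, so that $\Gamma$ maps into $F$.  The normal bundle of
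  $\Delta_X$ is $\cT_X$, and $\cO_W(F)|_F$ is the tautological line subbundle
  of its pullback to $F$.  Thus, the pullback of $\cO_W(F)$ to $\Gamma$ is a
  line subbundle of $f_1^*\cT_X$.  The latter is a direct sum of line bundles
  of degree at most $b_C\,e_1$.  Since $e_1=e_2$, we again obtain
  \eqref{eq:contact}.
\end{proof}

Blowing up a fixed point in place of the diagonal gives global generation, with
no dependence on $b_C$.  The underlying estimate is the computation of Seshadri
constants in \cite{HMP}.

\begin{proposition}
  \label{pro:free}
  Let $A$ be an ample line bundle on $Y$ with $\mu_C(A)>n$ for all invariant
  curves $C$.  If $B:=K_Y+A$ has fibre degree at least $0$, then $\pi_*B$ and
  $B$ are globally generated.
\end{proposition}

\begin{proof}
  Fix $x\in X^T$.  Let $\nu\colon Y'\to Y$ be the blowup of the fibre
  $Y_x:=\pi^{-1}(x)$, with exceptional divisor $G$.  As $\pi$ is smooth, $Y'$
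  and $G$ are pulled back from the blowup of $X$ at $x$, and
  $K_{Y'}=\nu^*K_Y+(n-1)G$.  A $T$-stable irreducible curve $\Gamma\subset Y'$
  that maps to a point of $X$ satisfies $G\cdot\Gamma\leq 0$.  If $\Gamma$ maps
  onto an invariant curve $C$, then $G\cdot\Gamma\leq\deg(\Gamma\to C)$,
  because $C$ is smooth.  There are only finitely many invariant curves, so
  Lemma~\ref{lem:test} shows that $(1-\varepsilon)\nu^*A-nG$ is nef for all
  small rational $\varepsilon>0$.  Hence, $\nu^*A-nG$ is nef and big, and
  $H^1(Y',\nu^*B-G)=0$.  It follows that $H^1(Y,\cI_{Y_x}\otimes B)=0$.

  Consequently, $H^0(Y,B)$ surjects onto $H^0(Y_x,B|_{Y_x})$, which is the
  fibre of the vector bundle $\pi_*B$ at $x$.  Since $B$ admits a
  $T$-linearization, the locus where $\pi_*B$ is not globally generated is
  closed and $T$-stable.  It contains no fixed point, so it is empty.  Finally,
  $B$ is a quotient of $\pi^*\pi_*B$.
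\end{proof}

\section{Multiplication of Sections}

\noindent
This section proves Theorem~\ref{thm:normal}.  We deduce it from a criterion
that allows two different adjoint bundles and imposes a separate condition over
each invariant curve.

\begin{theorem}
  \label{thm:mult}
  Let $A_1$ and $A_2$ be ample line bundles on $Y$ such that
  $\mu_C(A_i)>\frac{1}{2}\,n\,b_C$ for $i=1,2$ and all invariant curves $C$.
  If both of the line bundles $B_i:=K_Y+A_i$ have fibre degree at least $0$,
  then the multiplication map
  \[
    H^0(Y,B_1)\otimes H^0(Y,B_2)\longrightarrow H^0(Y,B_1+B_2)
  \]
  is surjective.
\end{theorem}

\begin{proof}
  The fibre product $\Sigma:=Y\times_XY$ is a smooth subvariety of codimension
  $n$ in $Y\times Y$.  Its blowup is $Z:=(Y\times Y)\times_{X\times X}W$, which
  comes with equivariant maps $g\colon Z\to W$ and $h_1,h_2\colon Z\to Y$.  The
  exceptional divisor is $g^*F$, and
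  $K_Z=h_1^*K_Y+h_2^*K_Y+(n-1)g^*F$.  For small rational $\varepsilon>0$,
  Proposition~\ref{pro:diagonal} shows that
  $(1-\varepsilon)(h_1^*A_1+h_2^*A_2)-n\,g^*F$ is nef.  Adding the nef and big
  class $\varepsilon(h_1^*A_1+h_2^*A_2)$, we see that
  \[
    (h_1^*B_1+h_2^*B_2-g^*F)-K_Z=h_1^*A_1+h_2^*A_2-n\,g^*F
  \]
  is nef and big.  The Kawamata--Viehweg theorem and the Leray spectral
  sequence give
  $H^1\bigl(Y\times Y,\cI_\Sigma\otimes(B_1\boxtimes B_2)\bigr)=0$.  Therefore,
  the restriction map
  \[
    H^0(Y,B_1)\otimes H^0(Y,B_2)\longrightarrow
    H^0\bigl(\Sigma,(B_1\boxtimes B_2)|_\Sigma\bigr)
    =H^0(X,\pi_*B_1\otimes\pi_*B_2)
  \]
  is surjective.

  Write $B_i=a_i\xi+\pi^*D_i$ with $a_i\geq 0$.  The multiplication map
  $\pi_*B_1\otimes\pi_*B_2\to\pi_*(B_1+B_2)$ is the twist by $D_1+D_2$ of the
  natural map
  $\Sym^{a_1}\cE\otimes\Sym^{a_2}\cE\to\Sym^{a_1+a_2}\cE$.  In characteristic
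  zero, this map has a right inverse, namely the comultiplication divided by
  $\binom{a_1+a_2}{a_1}$.  It is therefore surjective on global sections, which
  completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
  Set $A:=mL+N$ and $B:=K_Y+A$.  Lemma~\ref{lem:slope} gives
  $\mu_C(A-L)\geq m-1>n$, and $B-L$ has fibre degree at least $m-1-r\geq 0$.
  By Proposition~\ref{pro:free}, the line bundle $B-L$ is globally generated,
  so $B$ is ample.  For each $k\geq 1$, we have $kB=K_Y+A_k$, where
  $A_k:=A+(k-1)B$ is ample and satisfies
  $\mu_C(A_k)\geq m>\frac{1}{2}\,n\,b_C$.  Theorem~\ref{thm:mult} shows that
  the map $H^0(Y,B)\otimes H^0(Y,kB)\to H^0\bigl(Y,(k+1)B\bigr)$ is surjective.
  Thus, the section ring of the ample line bundle $B$ is generated in degree
  one.  It follows that $B$ is very ample and that its embedding is
  projectively normal.
\end{proof}

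\begin{example}
  \label{exa:sharp}
  Let $\cE$ be the trivial bundle of rank $r\geq 2$ on $\PP^n$, and let
  $L=\cO(1,1)$ on $Y=\PP^n\times\PP^{r-1}$.  The line bundle
  $K_Y+mL=\cO(m-n-1,\,m-r)$ is ample exactly when $m\geq\max(n+2,r+1)$.  Since
  $b(\PP^n)=2$, the first inequality in Theorem~\ref{thm:normal} cannot be
  weakened. \hfill $\Diamond$
\end{example}

\section{Higher Syzygies}

\noindent
In this last section, we reduce property $N_p$ on $Y$ to a vanishing statement
on $X$, and we prove that statement in two ways.

For a globally generated vector bundle $\cB$, let $\cM_{\cB}$ denote the kernel
of the evaluation map $H^0(\cB)\otimes\cO\to\cB$.  We use the following
standard criterion; see Section~1 in \cite{EL}.  A very ample line bundle $B$
on $Y$ satisfies $N_p$ if $H^1(Y,\bigwedge^q\cM_B\otimes B^{\otimes k})=0$ for
all $0\leq q\leq p+1$ and all $k\geq 1$.  In characteristic zero, exterior
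powers are direct summands of tensor powers, so it is enough to prove the
vanishing for $\cM_B^{\otimes q}$.  The filtration in the next proof is
familiar from the study of projective bundles over curves; see \cite{Butler}.

\begin{lemma}
  \label{lem:reduction}
  Let $p\geq 1$, and let $B$ be a very ample line bundle on $Y$ of fibre degree
  at least $p$.  Suppose that $\cB:=\pi_*B$ is globally generated and that
  \begin{equation}
    \label{eq:vanishing}
    \tag{$\ast\ast$}
    H^1\bigl(X,\cM_{\cB}^{\otimes i}\otimes\cB^{\otimes\ell}\bigr)=0
    \qquad\text{for all $0\leq i\leq p+1$ and all $\ell\geq 1$.}
  \end{equation}
  Then $B$ satisfies property $N_p$.
\end{lemma}

\begin{proof}
  Write $B=a\xi+\pi^*D$ with $a\geq p$, and let $\cR$ be the kernel of
  $\pi^*\cB\to B$.  The evaluation map of $B$ factors through $\pi^*\cB$, which
  yields the exact sequence
  \[
    0\longrightarrow\pi^*\cM_{\cB}\longrightarrow\cM_B\longrightarrow\cR
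    \longrightarrow 0\,.
  \]
  For $q\leq p+1$ and $k\geq 1$, the bundle
  $\cM_B^{\otimes q}\otimes B^{\otimes k}$ is therefore filtered by bundles of
  the form
  $\pi^*\cM_{\cB}^{\otimes i}\otimes\cR^{\otimes j}\otimes B^{\otimes k}$ with
  $i+j=q$.  It suffices to show that each of these has no first cohomology.

  On a fibre $\PP^{r-1}$, the bundle $\cR$ restricts to $\cM_{\cO(a)}$, and the
  defining sequence of $\cM_{\cO(a)}$ shows that it is $1$-regular.  Regularity
  of vector bundles on projective space is subadditive under tensor products,
  so $\cM_{\cO(a)}^{\otimes j}(ak)$ is $(j-ak)$-regular.  Since $j-ak\leq 1$,
  it has no higher cohomology.  Thus, $\cR^{\otimes j}\otimes B^{\otimes k}$
  has no higher direct images under $\pi$.

  Up to a twist by $(j+k)D$, its direct image is the vector bundle associated
  to $\cE$ and the representation
  $H^0\bigl(\PP^{r-1},\cM_{\cO(a)}^{\otimes j}(ak)\bigr)$ of $\GL_r$.  This is
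  a subrepresentation of $(\Sym^a\CC^r)^{\otimes j}\otimes\Sym^{ak}\CC^r$,
  which is in turn a quotient of $(\Sym^a\CC^r)^{\otimes(j+k)}$.  By complete
  reducibility, $\pi_*(\cR^{\otimes j}\otimes B^{\otimes k})$ is a direct
  summand of $\cB^{\otimes(j+k)}$.  The projection formula and
  \eqref{eq:vanishing} now give the required vanishing.
\end{proof}

For the first case of Theorem~\ref{thm:syzygies}, we blow up one diagonal for
each tensor factor $\cM_{\cB}$.  This is the configuration of diagonals used in
\cite{Inamdar} and \cite{LPP}.

\begin{proposition}
  \label{pro:star}
  Let $p\geq 1$, and let $A$ be an ample line bundle on $Y$ such that
  $\mu_C(A)>\frac{1}{2}\,n\,b_C\,(p+1)$ for all invariant curves $C$.  If
  $B:=K_Y+A$ has fibre degree at least $0$, then $\cB:=\pi_*B$ is globally
  generated and satisfies \eqref{eq:vanishing}.
\end{proposition}

\begin{proof}
  Proposition~\ref{pro:free} shows that $\cB$ is globally generated.  Let $V$
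  be the fibre product of $q_2\colon W\to X$ and $\pi\colon Y\to X$.  It is the
  blowup of $X\times Y$ along the graph of $\pi$, and $q_1$ induces a smooth
  morphism $\rho\colon V\to X$ with connected fibres.  Suppressing pullbacks,
  its relative canonical bundle is $K_Y+(n-1)F$.  We have $H^j(Y,B)=0$ and
  $R^j\pi_*B=0$ for all $j>0$.  Pushing forward the ideal sequence of the
  graph, twisted by $B$, therefore shows that $\rho_*(B-F)=\cM_{\cB}$ and that
  the higher direct images of $B-F$ vanish.

  Fix $0\leq i\leq p+1$ and $\ell\geq 1$.  Let $Z$ be the fibre product over
  $X$ of $\ell$ copies of $\pi\colon Y\to X$ and $i$ copies of
  $\rho\colon V\to X$.  It is a smooth projective $T$-variety.  For
  $1\leq s\leq\ell$, let $A_s$ and $B_s$ be the pullbacks of $A$ and $B$ from
  the $s$-th copy of $Y$.  For $1\leq t\leq i$, let $A'_t$, $B'_t$, and $F_t$
  be the pullbacks of $A$, $B$, and $F$ from the $t$-th copy of $V$.  Setting
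  $P:=\sum_sB_s+\sum_t(B'_t-F_t)$, the K\"unneth formula gives
  \[
    H^1\bigl(X,\cM_{\cB}^{\otimes i}\otimes\cB^{\otimes\ell}\bigr)=H^1(Z,P)\,.
  \]
  The canonical bundle of $Z$ is the sum of $K_X$ and the relative canonical
  bundles of the factors, so
  \[
    P-K_Z=A_1+\sum_{s=2}^{\ell}(A_s+K_X)+\sum_{t=1}^{i}(A'_t-nF_t)\,.
  \]

  Choose a small rational $\varepsilon>0$.  For each $t$,
  Proposition~\ref{pro:diagonal} shows that the class
  \[
    (1-\varepsilon)\Bigl(\frac{A_1}{p+1}+A'_t\Bigr)-nF_t
  \]
  is nef.  Since $p\geq 1$, we also have $-K_X\cdot C\leq n\,b_C<\mu_C(A)$ for
  all invariant curves $C$, so Lemma~\ref{lem:slope} shows that
  $(1-\varepsilon)A_s+K_X$ is nef for each $s\geq 2$.  Subtracting all of these
  nef classes from $P-K_Z$ leaves
  \[
    (1-\varepsilon)\Bigl(1-\frac{i}{p+1}\Bigr)A_1
    +\varepsilon\Bigl(\sum_{s=1}^{\ell}A_s+\sum_{t=1}^{i}A'_t\Bigr)\,.
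  \]
  The first term is nef.  The second is the pullback of an ample class under
  the birational morphism $Z\to(Y\times_X\dotsb\times_XY)\times Y^i$, so it is
  nef and big.  Hence, $P-K_Z$ is nef and big, and $H^1(Z,P)=0$.
\end{proof}

For the second case, we use a theorem of Avramov and Eisenbud~\cite{AE}.  If
$R$ is a commutative Koszul algebra, then the regularity of a finitely
generated graded $R$-module over $R$ is at most its regularity over
$\Sym(R_1)$.

\begin{proposition}
  \label{pro:koszul}
  Let $H$ be a very ample line bundle on $X$ whose section ring is Koszul.  Let
  $p\geq 1$, and let $A$ be an ample line bundle on $Y$ such that
  $\mu_C(A)>(n+p)\,H\cdot C$ for all invariant curves $C$.  If $B:=K_Y+A$ has
  fibre degree at least $0$, then $\cB:=\pi_*B$ is globally generated and
  satisfies \eqref{eq:vanishing}.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:slope}, the class $(1-\varepsilon)A-(n+p)\pi^*H$ is nef for
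  small rational $\varepsilon>0$.  Hence, $A-j\pi^*H$ is ample for all
  $j\leq n+p$, and the Kodaira vanishing theorem on $Y$ gives
  \[
    H^q\bigl(X,\cB(-jH)\bigr)=0\qquad\text{for all $q>0$ and all $j\leq n+p$.}
  \]
  In particular, $\cB$ is $0$-regular with respect to $H$.  The graded module
  $\bigoplus_{j\geq 0}H^0\bigl(X,\cB(jH)\bigr)$ is therefore generated in
  degree $0$ and has a linear resolution over $\Sym H^0(X,H)$.  By the theorem
  of Avramov and Eisenbud, its minimal free resolution over the section ring of
  $H$ is also linear.  Passing to sheaves, we obtain an exact complex
  \[
    \dotsb\longrightarrow\cO_X(-2H)^{\oplus c_2}\longrightarrow
    \cO_X(-H)^{\oplus c_1}\longrightarrow H^0(X,\cB)\otimes\cO_X
    \longrightarrow\cB\longrightarrow 0\,.
  \]
  This complex resolves $\cB$, and its truncation resolves $\cM_{\cB}$.

  All of these sheaves are locally free, so we may tensor the resolutions.
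  Using $i$ copies of the resolution of $\cM_{\cB}$ and $\ell-1$ copies of the
  resolution of $\cB$, we obtain a left resolution of
  $\cM_{\cB}^{\otimes i}\otimes\cB^{\otimes\ell}$ whose term in homological
  degree $j\geq 0$ is a direct sum of copies of $\cB\bigl(-(i+j)H\bigr)$.  As
  $X$ has dimension $n$, the group in \eqref{eq:vanishing} vanishes provided
  that $H^{j+1}\bigl(X,\cB(-(i+j)H)\bigr)=0$ for $0\leq j\leq n-1$.  This holds
  because $i+j\leq n+p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syzygies}]
  Set $A:=mL+N$ and $B:=K_Y+A$.  Lemma~\ref{lem:slope} gives $\mu_C(A)\geq m$,
  and $B$ has fibre degree at least $m-r\geq p$.  Proposition~\ref{pro:star} in
  case~(i), and Proposition~\ref{pro:koszul} in case~(ii), show that
  $\cB=\pi_*B$ is globally generated and satisfies \eqref{eq:vanishing}.  To
  apply Lemma~\ref{lem:reduction}, it remains to check that $B$ is very ample.

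  In both cases, we have $m\geq\max(n+2,r+1)$, so Proposition~\ref{pro:free}
  shows that $B-L$ is globally generated and hence that $B$ is ample.  For
  $k\geq 1$, the bundle $\pi_*(kB)$ is a direct summand of $\cB^{\otimes k}$.
  The case $i=1$ of \eqref{eq:vanishing} therefore shows that
  $H^0(Y,B)\otimes H^0(Y,kB)$ surjects onto
  $H^0\bigl(X,\cB\otimes\pi_*(kB)\bigr)$.  As in the proof of
  Theorem~\ref{thm:mult}, the latter space surjects onto
  $H^0\bigl(Y,(k+1)B\bigr)$.  Thus, the section ring of $B$ is generated in
  degree one, and $B$ is very ample.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mukai}]
  The hypothesis on $m$ reads $m\geq n+r+1+p$, so it implies that
  $m\geq\max(n+2,\,r+1+p)$.  Part~(a) follows from Theorem~\ref{thm:normal}.
  In part~(c), we have $m>\frac{1}{2}\,n\,b(X)\,(p+1)$, so
  Theorem~\ref{thm:normal} applies when $p=0$ and
  Theorem~\ref{thm:syzygies}(i) applies when $p\geq 1$.  In part~(b),
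  Example~\ref{exa:flag} gives $b(X)=2$, which settles $p=0$.  The invariant
  curves in a product of Grassmannians are lines in the Segre--Pl\"ucker
  embedding, and the section ring of this embedding is Koszul; see Section~3.5
  in \cite{BK}.  For $p\geq 1$, we may therefore take $\delta=1$ in
  Theorem~\ref{thm:syzygies}(ii).
\end{proof}

We finish with two examples.  The first has a polarization with a base point,
and the second compares the two hypotheses in Theorem~\ref{thm:syzygies}.

\begin{example}
  Let $\cE$ be the toric vector bundle of rank $3$ on $\PP^2$ from Examples~4.2
  and~5.3 in \cite{DJS}.  The line bundle $\xi$ on the fourfold $Y=\PP(\cE)$ is
  ample but not globally generated, so the theorems of \cite{EL} and \cite{BL}
  do not apply to it.  Theorems~\ref{thm:normal} and~\ref{thm:syzygies} show
  that $K_Y+m\xi$ satisfies $N_p$ for all $m\geq\max(4,\,p+3)$, whereas the
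  conjectured range is $m\geq p+6$. \hfill $\Diamond$
\end{example}

\begin{example}
  \label{exa:compare}
  On $\PP^n$, the two hypotheses in Theorem~\ref{thm:syzygies} read $m>n(p+1)$
  and $m>n+p$, so the second is weaker for $n\geq 2$.  For the opposite
  behaviour, start with $\PP^1\times\PP^1\to\PP^1$ and successively blow up $k$
  fixed points, each lying over $0\in\PP^1$.  Every invariant curve on the
  resulting toric surface $X$ has nonpositive self-intersection, so $b(X)=2$
  and the first hypothesis reads $m>2(p+1)$.  The fibre over $\infty$ is an
  invariant curve that is linearly equivalent to a fibre with $k+1$ components.
  Every ample line bundle on $X$ thus has degree at least $k+1$ on this curve,
  so the second hypothesis requires $m>(k+1)(p+2)$. \hfill $\Diamond$
\end{example}

\raggedright

\end{document}
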